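\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stabilization, amalgamation, and saddles]{Stabilization, amalgamation, and saddles: a short proof of Derby-Talbot's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derby-Talbot showed that a Heegaard splitting meeting a mutually separating essential surface $F$ in $k$ curves becomes an amalgamation along $F$ after at most $k-\chi(F)$ stabilizations. We give a short proof in which the amalgamation is written down directly, by dividing a sweep-out between the two sides of $F$. At most half of the saddles of $F$ cost a stabilization, and the bound improves to $k-\frac34\chi(F)$.
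\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface compresses completely to both sides, whereas an essential surface does not compress at all. The two are linked by the amalgamation of Schultens \cite{Schultens}: if $F$ cuts a 3-manifold $M$ into $X$ and $Y$, then Heegaard splittings of $X$ and $Y$ can be assembled into one of $M$. A given splitting of $M$ need not arise in this way, but it does after enough stabilizations. Derby-Talbot bounded the number required, first for tori \cite{DT07} and then in general \cite[Theorem 1.1]{DT09}. We give a simpler proof of the general bound, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $V\cup_S W$ be a Heegaard splitting of a compact orientable 3-manifold $M$. Let $F$ be a closed, mutually separating, essential surface whose components have positive genus, and suppose that $F$ meets $S$ transversely in $k$ curves. Then $V\cup_S W$ is isotopic to an amalgamation along $F$ after at most
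\[ k-\tfrac34\chi(F)\ \le\ k-\chi(F) \]
stabilizations.
\end{theorem}

Positive genus is a standing assumption in \cite{DT09}. The curves may be inessential, $F$ may be disconnected, and $M$ may be reducible or have boundary.

The idea is as follows. Boundary compressions shrink $V$ and $W$ to compression bodies $V_0$ and $W_0$ that meet $F$ in disks. Between them lies a product $S\times[0,1]$, in which $F$ has only saddles. Give the part of this product lying in $X$ to $V_0$, and the part lying in $Y$ to $W_0$. The result has the form of an amalgamation. Filling $X$ one level at a time shows that it is also a stabilization of $V\cup_SW$, with one trivial handle for each saddle at which $X$ lies above $F$. Since $X$ and $Y$ may be interchanged, half of the saddles suffice.

The proof in \cite{DT09} constructs complete systems of weak boundary compressing disks in both compression bodies, tubes along the corresponding arcs, and applies a criterion for amalgamation in terms of disk systems on opposite sides of $F$. We need neither the disk systems nor the criterion, and we do not use the classification of Heegaard splittings of products. Both proofs start from a position in which $F\cap V$ and $F\cap W$ are incompressible. For irreducible $M$ an isotopy achieves this, and our proof is then complete at the end of Section~\ref{sec:stab}. Reducible manifolds require a further step, not discussed in \cite{DT09}, which we supply in Section~\ref{sec:red}.

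Several ingredients have earlier sources. Shrinking a compression body by boundary compressions, and counting the steps, goes back to Haken \cite{Haken}; see \cite[Chapter II]{Jaco}. Ichihara, Ozawa and Rubinstein \cite{IOR} sort the saddles of a separating incompressible surface by side, in order to define a thin position. Johnson \cite{Johnson} bounds stabilizations by counting singular events in a family of height functions. Lemma~\ref{lem:form} is a form of \cite[Remark 2.9]{DT09}, and is proved by cutting along disks as in \cite{DT07}. The handle slide in Lemma~\ref{lem:tube} is in the spirit of Scharlemann's stem swaps \cite{Scharlemann}.

Section~\ref{sec:heeg} fixes definitions, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:curves} records the resulting lower bound for curves of intersection.

\section{Heegaard splittings}\label{sec:heeg}

\subsection{Basic definitions}

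Throughout, $M$ is compact, connected and orientable, and surfaces are orientable and properly embedded. We write $|G|$ for the number of components of $G$, and $N(G)$ for a regular neighborhood. Corners are smoothed without comment.

A \emph{compression body} $C$ is a connected manifold built from balls and a product $\partial_-C\times[0,1]$ by attaching 1-handles away from $\partial_-C=\partial_-C\times\{0\}$. Here $\partial_-C$ is a closed, possibly empty, surface, and $\partial_+C=\partial C-\partial_-C$. A \emph{Heegaard splitting} $M=V\cup_SW$ is a decomposition into two compression bodies with $S=\partial_+V=\partial_+W$. As in \cite{DT09}, $\partial_-V$ and $\partial_-W$ contain no spheres. A closed surface is \emph{essential} if it is incompressible and has no boundary parallel component. An arc in a surface is \emph{essential} if it does not cut off a disk.

We use three classical facts about a compression body $C$ with no spheres in $\partial_-C$. See \cite[\S3.1]{SSS} for the first and \cite[\S2]{HS} for the others.

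\begin{itemize}
\item[(C1)] Cutting $C$ along disjoint disks with boundary in $\partial_+C$ yields compression bodies.
\item[(C2)] A closed connected incompressible surface of positive genus in $C$ is parallel to a component of $\partial_-C$.
\item[(C3)] Let $P\subset C$ be incompressible, with $\partial P\subset\partial_+C$ and no closed components. Unless $P$ is a union of disks, it has a \emph{boundary compressing disk}: a disk $D$ such that $D\cap P$ is an essential arc of $P$ contained in $\partial D$, and the rest of $\partial D$ lies in $\partial_+C$.
\end{itemize}

To recall why the last two hold, choose disks that cut $C$ into balls and $\partial_-C\times[0,1]$ and that meet the surface minimally. The intersection consists of essential arcs, and an outermost one gives a boundary compressing disk. If there are no arcs, each component is a disk or is parallel into the top of the product \cite[\S3]{Waldhausen}. This gives (C2), and in (C3) an innermost non-disk component has a vertical boundary compressing disk.

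\subsection{Stabilization}

Let $a$ be a properly embedded arc in $W$ that cobounds a disk in $W$ with an arc of $S$. Replacing $V$ by $V\cup N(a)$ gives a new Heegaard splitting, called a \emph{stabilization} of $V\cup_SW$. It is unique up to isotopy.

\subsection{Amalgamation}

A closed surface $F$ is \emph{mutually separating} if it cuts $M$ into two possibly disconnected submanifolds $X$ and $Y$ with $\partial X\cap\partial Y=F$, so that each component of $F$ has $X$ on one side and $Y$ on the other. Either side may be called $X$. The next definition and lemma allow $F$ to be compressible or to contain spheres; such spheres then appear in negative boundaries within $X$ and $Y$.

\begin{definition}\label{def:amalg}
Choose a Heegaard splitting of each component of $X$, with all of its boundary components from $F$ in the same compression body. These compression bodies together consist of a collar of $F$ and a set $B$, which is made of 1-handles and collars of some components of $\partial M$. Do the same in $Y$, obtaining a set $A$. Extend the handles vertically across the collars of $F$, so that $A$ and $B$ meet $F$ in disjoint disks. The Heegaard splitting of $M$ given by
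\begin{equation}\label{eq:form}
V'=\overline{X-B}\,\cup A,\qquad W'=\overline{Y-A}\,\cup B
\end{equation}
is an \emph{amalgamation along $F$}.
\end{definition}

\begin{lemma}\label{lem:form}
Let $A\subset Y$ and $B\subset X$ be disjoint unions of compression bodies, disjoint from each other, that meet $\partial M$ in their negative boundaries and meet $F$ in disks of their positive boundaries. If \eqref{eq:form} is a Heegaard splitting, then it is isotopic to an amalgamation along $F$.
\end{lemma}

\begin{proof}
The disks $A\cap F$ cut $V'$ into $A$ and $\overline{X-B}$, so $\overline{X-B}$ is a union of compression bodies by (C1). Push it off a thin collar of $F$. Its complement in $X$ is now that collar with $B$ attached along disks. This is also a union of compression bodies, with the same positive boundary. We have thus split each component of $X$ as in Definition~\ref{def:amalg}, and the same argument applies to $Y$.

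The 0-handles of $A$ and $B$ can be cancelled by handle slides, during which the feet of $A$ and of $B$ on $F$ stay disjoint. These slides change \eqref{eq:form} by an isotopy, after which it is the amalgamation of the splittings just found.
\end{proof}

\section{From stabilization to amalgamation}\label{sec:proof}

\subsection{Saddle position}

\begin{definition}
A closed surface $F$ is in \emph{saddle position} with respect to $V\cup_SW$ if there is a decomposition
\[ M=V_0\cup\bigl(S\times[0,1]\bigr)\cup W_0, \]
with $V_0$ isotopic to $V$, $\partial_+V_0=S\times\{0\}$ and $\partial_+W_0=S\times\{1\}$, such that $F$ meets $V_0$ and $W_0$ in disks, and the critical points of the height function on $F\cap(S\times[0,1])$ are saddles at distinct interior levels.
\end{definition}

\begin{lemma}\label{lem:count}
Suppose that a closed surface $F$ meets $S$ transversely in $k$ curves, and that $F\cap V$ and $F\cap W$ are incompressible in $V$ and $W$ and have no closed components. Let $\delta$ be the total number of their disk components. Then $F$ is in saddle position with at most $k+\delta-\frac32\chi(F)$ saddles.
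\end{lemma}

\begin{proof}
If $P=F\cap V$ is not a union of disks, push $S$ into $V$ across a boundary compressing disk given by (C3). This sweeps out a product region in which $F$ has a single saddle. It replaces $P$ by $P$ cut along an essential arc, which is again incompressible. Repeat, and do the same in $W$.

To count the steps, let $\delta(P)$ be the number of disk components of $P$, and put
\[ w(P)=\tfrac12|\partial P|-\tfrac32\chi(P)+\delta(P). \]
Every component contributes a non-negative amount to $w$. Cutting along an essential arc raises $\chi$ by one and changes $|\partial P|$ by one. It creates a disk only when it cuts an annulus, and in that case $|\partial P|$ falls. So each step lowers $w$ by at least one. The process therefore ends, with disks on both sides, after at most $w(F\cap V)+w(F\cap W)=k+\delta-\frac32\chi(F)$ steps. The union of the product regions is the required $S\times[0,1]$.
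\end{proof}

\subsection{Filling one side}\label{sec:stab}

The following is the main step. It does not require $F$ to be incompressible.

\begin{theorem}\label{thm:half}
If a mutually separating surface $F$ is in saddle position with $m$ saddles, then $V\cup_SW$ is isotopic to an amalgamation along $F$ after at most $m/2$ stabilizations.
\end{theorem}

\begin{proof}
Near a saddle, $F$ is a graph $t=t_0+x^2-y^2$, where $t$ is the height. Call the saddle \emph{active} if $X$ lies above this graph. Name the sides so that the number $r$ of active saddles is at most $m/2$. Write $S_t=S\times\{t\}$ and $X[s,t]=X\cap(S\times[s,t])$, and similarly for $Y$. Put
\[ V_t=V_0\cup X[0,t]. \]

Let $t$ increase from $0$ to $1$. Between saddles, $V_t$ changes by an isotopy. The same is true at an inactive saddle, where $V_t$ is locally the region under the graph of $\min(t,\,t_0+x^2-y^2)$. At an active saddle, $V_t$ gains a 1-handle. For $t=t_0-\varepsilon^2$ the core of this handle is the level arc
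\[ a=\{x=0,\ |y|\le\varepsilon\}\subset Y\cap S_t. \]

We claim that $a$ is parallel into $\partial V_t$. Fix $t$, and let $s$ decrease from $t$ to $0$. By the preceding paragraph turned upside down, $Y[s,t]$ changes only by isotopies and by gaining 1-handles, all away from its top $Y\cap S_t$. For $s$ close to $t$ it is a product, so it contains a disk bounded by $a$ and an arc of $\partial Y[s,t]$ whose interior misses the top. Such a disk persists as $s$ decreases: carry it along with the isotopies, and move its boundary off the feet of each new 1-handle. At $s=0$ we have a disk in $Y[0,t]$ bounded by $a$ and an arc in $F\cup S_0$. That arc lies in $\partial V_t$ and the interior of the disk misses $V_t$, which proves the claim.

Thus each active saddle is a stabilization, and
\[ V'=V_0\cup X[0,1],\qquad W'=W_0\cup Y[0,1] \]
is the $r$-fold stabilization of $V\cup_SW$. This splitting has the form \eqref{eq:form} with $A=V_0\cap Y$ and $B=W_0\cap X$. Since $F$ meets $V_0$ and $W_0$ in disks, $A$ and $B$ are unions of compression bodies by (C1). Lemma~\ref{lem:form} completes the proof.
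\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for irreducible $M$]
Isotope $F$ to minimize $|F\cap S|$; this can only lower $k$. Then $F\cap V$ and $F\cap W$ are incompressible. Indeed, the boundary of a compressing disk $D$ for either would bound a disk $E\subset F$ that meets $S$. The sphere $D\cup E$ bounds a ball, which can contain no component of $F$, and pushing $E$ across this ball would lower $|F\cap S|$.

By (C2), every component of the essential surface $F$ meets $S$. As $F$ contains no spheres, each of the $k$ curves bounds at most one disk component, so $\delta\le k$. Lemma~\ref{lem:count} gives a saddle position with at most $2k-\frac32\chi(F)$ saddles. Now apply Theorem~\ref{thm:half}.
\end{proof}

\begin{remark}
If all $k$ curves are essential in $F$, then, whether or not $M$ is irreducible, $F\cap V$ and $F\cap W$ are incompressible and $\delta=0$. The bound becomes $\frac12k-\frac34\chi(F)$. For a torus this is the main theorem of \cite{DT07}.
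\end{remark}

\subsection{Reducible manifolds}\label{sec:red}

In general the sphere $D\cup E$ above need not bound a ball. We then compress along $D$ and keep the sphere as a new component of the surface. The next lemma allows us to undo the compression afterwards.

\begin{lemma}\label{lem:tube}
Let $F'$ be mutually separating. Let $F$ be obtained from $F'$ by tubing along an arc $\alpha$ that joins a sphere component $\Sigma$ to another component. Then every amalgamation along $F'$ is isotopic to an amalgamation along $F$.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:amalg} for $F'$. By symmetry we may assume that $\alpha$ lies in a component $Z$ of $Y$, with its ends off $B$. Let $C$ be the compression body formed by $A\cap Z$ and the collar of $F'\cap Z$. It is one side of a Heegaard splitting of $Z$, so $\pi_1(C)\to\pi_1(Z)$ is onto.

Choose a 1-handle $e$ of $A$ with exactly one foot on $\Sigma$, and slide all other feet off $\Sigma$ over $e$. Removing $e$ and the collar of $\Sigma$ from $C$ leaves a compression body $C_0$, and $\pi_1(\partial_+C_0)\to\pi_1(Z)$ is still onto. Hence, by sliding one foot of $e$ over $\Sigma$ and the other over $\partial_+C_0$, we can make the core of $e$ homotopic to $\alpha$ rel endpoints. The two arcs are then isotopic by the light bulb trick: any crossing change is achieved by pushing a strand along the arc to $\Sigma$ and around $\Sigma$. So we may assume that $e=N(\alpha)$.

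All these moves can be made to avoid the feet of $B$, so they are isotopies of the splitting. Now transfer $e$ from $A$ to $X$. This changes $F'$ to $F$, and leaves $V'$ and $W'$ unchanged and of the form \eqref{eq:form}. Apply Lemma~\ref{lem:form}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Compress $F\cap V$ in $V$ and $F\cap W$ in $W$ for as long as possible. The components of $F$ are $\pi_1$-injective by the loop theorem. So each compression splits off a sphere, and preserves $\pi_1$-injectivity, mutual separation and the $k$ curves. Every sphere produced meets $S$, since otherwise the compressing curve would have been trivial in the surface cut along $S$. The process therefore stops after some number $n\le k$ of compressions, at a surface $F'$ with $n$ spheres and $\chi(F')=\chi(F)+2n$. By Theorem~\ref{thm:half} and $n$ applications of Lemma~\ref{lem:tube}, it is enough to isotope $F'$ into saddle position with at most $2k-\frac32\chi(F)$ saddles.

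Apply Lemma~\ref{lem:count} to the components of $F'$ that meet $S$. A curve bounds two disk components only if they form a sphere, so $\delta\le k+n$.

Let $c$ be the number of components of $F'$ that miss $S$. Each comes from a different component of $F$, which met $S$ by (C2), so $c\le n$. By (C2) again, these components are boundary parallel, so we may take them to lie in a thin collar of $\partial M$. (If $M$ is closed, there are none.) Consider those parallel to a genus $g$ component $Q$ of $\partial_-V_0$; the case of $W_0$ is symmetric. Cut $V_0$ along the disks of the surface already positioned. By (C1) we find a collar of $Q$, disjoint from that surface, whose top lies in $S_0$ except for one disk. Push the copies of $Q$ up this collar and, outside that disk, slightly past $S_0$. Each copy now meets $V_0$ in a disk, and the rest of it can be given $2g$ saddles and one maximum. Pull the maxima into $W_0$, nested along an ascending arc. The arc can be chosen to miss the surface already positioned, because that surface has no maxima in $S\times[0,1]$. Treat each such $Q$ in turn.

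Each of these $c$ components has $2g\le 2-\frac32\chi(Q)$ saddles. The total number of saddles is thus at most
\[ k+(k+n)+2c-\tfrac32\chi(F')\;=\;2k+2(c-n)-\tfrac32\chi(F)\;\le\;2k-\tfrac32\chi(F). \qedhere \]
\end{proof}

\section{Curves of intersection}\label{sec:curves}

As observed in \cite[\S4]{DT09}, an upper bound for stabilizations gives a lower bound for intersections. Let $a(M,F)$ be the least genus of an amalgamation along $F$, and let $g(S)$ be the genus of $S$.

\begin{corollary}\label{cor:curves}
Let $F$ be as in Theorem~\ref{thm:main}. Every Heegaard surface $S$ transverse to $F$ satisfies
\[ |S\cap F|\ \ge\ a(M,F)-g(S)+\tfrac34\chi(F). \]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives an amalgamation along $F$ of genus at most $g(S)+|S\cap F|-\frac34\chi(F)$.
\end{proof}

Schultens and Weidmann \cite{SW} construct manifolds $M_n$ with a separating essential torus $T_n$ and a Heegaard surface $S_n$ of genus $n$, such that $a(M_n,T_n)=2n$. By Corollary~\ref{cor:curves}, no isotopy makes $S_n$ meet $T_n$ transversely in fewer than $n$ curves. This recovers \cite[Theorem 1.2]{DT09}.

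\end{document}
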